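\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Every Contact Submanifold Is A Nested Open Book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every open book supporting a closed contact submanifold, of any codimension and with any normal bundle, extends to an open book supporting the ambient closed contact manifold. Consequently every contact fibre connected sum is supported by an open book whose page is a fibre connected sum of pages. Durst and Klukas had obtained this for sums along binding components. We also show that their smooth theorem fails without the assumption that these components admit open books.
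\end{abstract}

\maketitle

\section{Introduction}

Open books first appeared in Alexander's work on $3$-manifolds \cite{Al}. The question of which high-dimensional manifolds have one was answered in the 1970s, see \cite{Wi,Qu}. They have been central to contact topology since Giroux and Mohsen \cite{Gi} showed that every closed contact manifold is \emph{supported} by an open book. Honda and Huang \cite{HH} later found a second proof, and Breen, Honda and Huang \cite{BHH} established uniqueness up to stabilisation in the strongly Weinstein case.

Durst and Klukas \cite{DK}, building on the $3$-dimensional results of \cite{Kl}, studied the behaviour of open books under the \emph{fibre connected sum}. They call a submanifold a \emph{nested open book} if it inherits an open book from the ambient one. Their main theorem gives a natural open book on the sum, which in the contact case supports the summed contact structure. It has two hypotheses: the sum is taken along components of the binding, and these components admit open books themselves. In this paper we remove the first hypothesis in the contact category, where the second is automatic, and we show that the second cannot be removed in the smooth category.

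\begin{list}{}{}
\item[\textbf{I.}] \textbf{Extension:} Let $N$ be a closed contact submanifold of a closed contact manifold $M$. Every open book supporting $N$ is the restriction of an open book supporting $M$, in which $N$ is nested (see Theorem~\ref{thm:main}).
\item[\textbf{II.}] \textbf{Fibre sums:} Every contact fibre connected sum is supported by an open book whose page is the fibre connected sum of an ambient page along two nested pages. The open book of the submanifold can be prescribed arbitrarily (see Theorem~\ref{thm:sum}).
\item[\textbf{III.}] \textbf{Necessity:} If the summed binding components of a smooth open book have non-zero signature, then no open book of the sum agrees with the original one outside the neck (see Theorem~\ref{thm:sign}).
\end{list}

In I the submanifold is not moved and its open book is not stabilised. The idea of the proof is that $N$, although in general not part of any binding, always lies in a binding with \emph{nodes}. We arrange for the nodes to form a nested open book $Z$ of $N$, and then smooth them using the given open book of $N$. If there are no nodes, the smoothing is a version of the push-off of \cite{DK}. The nodes are produced by Donaldson's method \cite{Do1}. The contact versions of this method \cite{IMP,Moh} allow $Z$ to make a definite angle with the Reeb flow, which is too much for our purpose, so we prove a version with a sharper estimate in that direction.

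In dimension three, I follows from the fact that every transverse link is part of the binding of a supporting open book \cite{BEV}. In higher dimensions, nested contact open books have been constructed under the name \emph{spinnings} or \emph{spun embeddings}, for example in \cite{Mo1,MT,EL}; see \cite{BLRS} for a recent smooth result on bindings. In those works the embedding is built together with the open books. Mori \cite{Mo2} treats particular fibre sums of two $5$-spheres. For a given embedding, Mohsen's relative transversality theorem \cite{Moh} can be used to make $N$ nested with \emph{some} open book of Donaldson type, but not with a prescribed one. The smooth analogue of I in high odd dimensions follows from Quinn's relative existence theorem \cite{Qu}.

\begin{remark}
As in \cite{DK}, pages are Liouville domains; we do not claim that they are Weinstein. The ambient open book is in general not explicit. See Section~\ref{sec:limits} for what remains open.
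\end{remark}

\section{Preliminaries}

\subsection{Open book decompositions}
Contact manifolds and contact submanifolds are closed and cooriented, but not necessarily connected. Submanifolds have positive codimension. We write $R$ for the Reeb vector field of a contact form $\alpha$.

An open book $(B,\pi)$ of $M$, with angular coordinate $\theta=\pi$, \textbf{supports} $\xi$ if there is an \textbf{adapted} form, that is, a contact form for $\xi$ which is a positive contact form on $B$ and satisfies $d\theta(R)>0$ on $M\setminus B$. In dimension one this means that $B$ is empty and $\pi$ is an orientation-preserving covering.

\begin{definition}
A contact submanifold $N$ is a \textbf{contact nested open book} of $(B,\pi)$ if it is transverse to $B$, the pair $(B\cap N,\pi|_{N\setminus B})$ is an open book of $N$, and some adapted form has Reeb field tangent to $N$ and restricts to an adapted form on $N$.
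\end{definition}

In particular, the pages of $N$ are then symplectic submanifolds of the pages of $M$.

\subsection{The fibre connected sum}\label{sec:fibresum}
Let $N\subset M$ be a contact submanifold with contact form $\alpha_N$. Let $p\colon\nu\to N$ be its normal bundle, the symplectic complement of $\xi_N$ in $\xi$. Choose a compatible Hermitian structure on $\nu$, with symplectic form $\omega$, and a unitary connection. By the neighbourhood theorem \cite[Theorem~2.5.15]{Ge}, $N$ has a \textbf{standard neighbourhood}: a neighbourhood of the zero section in $\nu$ with the contact form
\[
\alpha_\nu=p^*\alpha_N+\tfrac12\,\omega(z,\nabla z).
\]
The identification induces an automorphism of $\nu$ homotopic to the identity. The Reeb field of $\alpha_\nu$ is tangent to $N$.

Now let $j_0,j_1\colon N\to M$ be disjoint contact embeddings of codimension two, and let $\Psi\colon\nu_0\to\nu_1$ be an orientation-reversing isomorphism of their normal bundles. Use $\Psi$ to transport the metric and the connection, and to identify both circle bundles with one bundle $S\to N$ with connection form $\gamma$. Put $s=|z|^2/2$ on $\nu_0$ and $s=-|z|^2/2$ on $\nu_1$. The punctured standard neighbourhoods become $S\times(0,\varepsilon)$ and $S\times(-\varepsilon,0)$, both with the form $\alpha_N+s\gamma$. This form is contact on all of $S\times(-\varepsilon,\varepsilon)$. Gluing this neck to $M\setminus(j_0(N)\cup j_1(N))$ gives the \textbf{contact fibre connected sum} $\#_\Psi M$, cf.\ \cite[Theorem~7.4.3]{Ge}.

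\subsection{Positive Hamiltonians}
We use Giroux's description of open books by pairs of contact vector fields, see \cite{Gir}. The contact vector field of a function $f$ is $X_f=fR+Y_f$, where $Y_f\in\xi$ and $\iota_{Y_f}d\alpha=-df$ on $\xi$. If $h>0$, then $X_h$ is the Reeb field of $\alpha/h$.

By a \textbf{Hamiltonian} we mean a section $F$ of $(TM/\xi)\otimes\C$. A contact form turns it into a function $F=f_1+if_2$. Put
\begin{equation}\label{eq:P}
\begin{split}
P(F)=\alpha([X_{f_1},X_{f_2}])&=df_2(X_{f_1})-f_2\,df_1(R)\\
&=\Ima\big(\bar F\,dF(R)\big)+Q(dF|_\xi).
\end{split}
\end{equation}
Here, for a complex-valued real-linear form $\ell=\ell_1+i\ell_2$ on a symplectic vector space of dimension $2n$, the number $Q(\ell)$ is defined by $Q(\ell)\,\omega^n=n\,\ell_1\wedge\ell_2\wedge\omega^{n-1}$. If $\ell',\ell''$ are the linear and antilinear parts of $\ell$ for a compatible complex structure, then $Q(\ell)=|\ell'|^2-|\ell''|^2$. We call $F$ \textbf{positive} if $P(F)>0$; this does not depend on $\alpha$. Two positive Hamiltonians are \textbf{homotopic} if they are joined by a path of positive Hamiltonians. If $w=re^{i\theta}$ is a complex function, then
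\begin{equation}\label{eq:rho}
P\big(\rho(r)e^{i\theta}\big)=\rho^2\,d\theta(R)+\frac{\rho\rho'}{r}\,Q(dw|_\xi).
\end{equation}

Hamiltonians restrict to contact submanifolds. If $R$ is tangent to $N$, then
\begin{equation}\label{eq:split}
P(F)=P(F|_N)+Q(dF|_\nu)\quad\text{along }N.
\end{equation}
We call $F$ \textbf{tangent} to $N$ if $X_{f_1}$ and $X_{f_2}$ are. These fields then restrict to the contact vector fields of $F|_N$. If $R$ is tangent to $N$, the condition says that $dF|_\nu=0$. For example, in a standard neighbourhood $p^*F'$ is tangent to $N$ for every $F'$.

Apart from its last sentence, the next lemma is known \cite{Bo,Gir}.

\begin{lemma}\label{lem:dict}
If $F$ is positive, then $(F^{-1}(0),\arg F)$ is a supporting open book, and every supporting open book arises in this way. If $F$ is positive and tangent to $N$, then $N$ is a contact nested open book.
\end{lemma}

\begin{proof}
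Given an adapted form and a tubular neighbourhood $B\times D^2$ with $\theta=\arg w$, we have $Q(dw|_\xi)>0$ near $B$. Let $\rho(r)$ be non-decreasing, equal to $r$ near $0$, and constant outside a small neighbourhood of $B$. Then $\rho e^{i\theta}$ is positive by \eqref{eq:rho}.

Conversely, let $F$ be positive, $B=F^{-1}(0)$ and $\theta=\arg F$. On $B$ we have $Q(dF|_\xi)>0$. So $0$ is a regular value and $\alpha$ is a positive contact form on $B$. The smooth vector field
\[
V_F=(f_1X_{f_1}+f_2X_{f_2})/P(F)
\]
vanishes on $B$ and satisfies $d\theta(V_F)=1$. Hence $\theta$ is a fibration.

Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$, and put $h_0=1-\chi(|F|^2)\Ima(\bar F\,dF(R))/P(F)>0$. Along $B$,
\[
X_{h_0}=R-\big(df_2(R)\,Y_{f_1}-df_1(R)\,Y_{f_2}\big)/P(F),
\]
which is annihilated by $dF$. Replacing $\alpha$ by $\alpha/h_0$, we may thus assume that $R$ is tangent to $B$, so that $d\theta(R)$ is bounded. For a function $h$ of $s=|F|^2/2$ we have $X_h=(h-2sh')R+h'P(F)V_F$, hence
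\begin{equation}\label{eq:adapted}
d\theta(X_h)=(h-2sh')\,d\theta(R)+h'P(F).
\end{equation}
For $h=\sqrt{1+2\Lambda s}$ this equals $(d\theta(R)+\Lambda P(F))/h$. So $\alpha/h$ is adapted for large $\Lambda$.

If $F$ is tangent to $N$, then $F|_N$ is positive by \eqref{eq:split}. Start with a form whose Reeb field is tangent to $N$. The functions with vanishing differential on $\nu$ are closed under brackets and under composition with smooth functions. They include $f_j$, $df_j(R)=\alpha([R,X_{f_j}])$ and $P(F)$, and hence $h_0$ and $h$. So the Reeb field remains tangent to $N$.
\end{proof}

On $M\setminus B$ the field $V_F$ spans the kernel of $d(\alpha/|F|)$. We take its time-$2\pi$ map as the \textbf{monodromy} $\phi$. It fixes the boundary of the page $\Sigma$ and preserves the symplectic form $d(\alpha/|F|)$ on the interior. If $F$ is tangent to $N$, then $\phi$ preserves the nested page $\Sigma'=\Sigma\cap N$ and restricts to the monodromy of $F|_N$.

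\section{Nested open books}

We first show that a positive Hamiltonian is flexible near a nested open book. The tool is a logarithmic cut-off.

\begin{lemma}\label{lem:cutoff}
Let $F$ be positive and let $F_t$, $t\in[0,1]$, be a smooth path of Hamiltonians defined near a closed submanifold $N$, with $F_0=F$. Suppose that $P(F_t)>0$ along $N$ and that
\[
W_t=(\partial_tf_{2,t})\,X_{f_{1,t}}-(\partial_tf_{1,t})\,X_{f_{2,t}}
\]
is tangent to $N$. Then $F$ is homotopic, by a homotopy supported in any given neighbourhood of $N$, to a positive Hamiltonian which equals $F_1$ near $N$.
\end{lemma}

\begin{proof}
For a function $\beta$ put $F_\beta(x)=F_{\beta(x)}(x)$. Since $d\beta\wedge d\beta=0$, formula \eqref{eq:P} gives
\begin{equation}\label{eq:beta}
P(F_\beta)=\big(P(F_t)+d\beta(W_t)\big)\big|_{t=\beta}.
\end{equation}
Let $r$ be the distance from $N$. On a small tube $\{r\le r_0\}$ we have $P(F_t)\ge c_0>0$ and $|dr(W_t)|\le Cr$. As $\int_0 dr/r$ diverges, there is a function $\beta(r)\in[0,1]$, equal to $1$ near $0$ and to $0$ near $r_0$, with $|r\beta'|<c_0/C$. Then $F_{t\beta}$ is the required homotopy.
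\end{proof}

\begin{lemma}\label{lem:flex}
Let $N$ be a contact submanifold, and suppose that $F$ and $F'=F|_N$ are both positive.
\begin{enumerate}
\item[(a)] If $H$ is an extension of $F'$ tangent to $N$, then $F$ is homotopic to a positive Hamiltonian which equals $H$ near $N$.
\item[(b)] Every positive Hamiltonian on $N$ homotopic to $F'$ is the restriction of one on $M$ homotopic to $F$.
\end{enumerate}
The homotopies can be supported in any neighbourhood of $N$.
\end{lemma}

\begin{proof}
For (a) take $F_t=H+(1-t)(F-H)$. Along $N$ we have $W_t=0$ and, by \eqref{eq:split}, $P(F_t)=P(F')+(1-t)^2Q(dF|_\nu)$. This is positive for $t=0$ and $t=1$, hence for all $t$. So Lemma~\ref{lem:cutoff} applies.

For (b) we may assume by (a) that $F=p^*F'$ near $N$. Given a homotopy $F'_t$, put $F_t=p^*F'_t$. These Hamiltonians are tangent to $N$, hence so is $W_t$, and $P(F_t)=P(F_t')>0$ along $N$. Apply Lemma~\ref{lem:cutoff} again.
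\end{proof}

\subsection{Fibre sums along nested open books}
We use the notation of Section~\ref{sec:fibresum}.

\begin{lemma}\label{lem:sum}
Let $F$ be positive, and suppose that $F=p^*F'$ near both $j_0(N)$ and $j_1(N)$ for one positive Hamiltonian $F'$ on $N$. Then $F$ extends to a positive Hamiltonian on $\#_\Psi M$. The new page is the fibre connected sum of $\Sigma$ along the nested pages $\Sigma'_0,\Sigma'_1$. The new binding is the contact fibre connected sum of $B$ along the nested bindings. The new monodromy is the unique continuous extension of $\phi|_{\Sigma\setminus(\Sigma'_0\cup\Sigma'_1)}$.
\end{lemma}

\begin{proof}
On the neck, $F$ is the pull-back of $F'$, so it extends smoothly over $\{s=0\}$. For $s\ne0$ the function $P(F)$ is the one computed in $M$, and by \eqref{eq:split} it tends to $P(F')>0$ as $s\to0$. So the extension is positive. Its page and its binding meet the neck in $S|_{\Sigma'}\times(-\varepsilon,\varepsilon)$ and $S|_{\partial\Sigma'}\times(-\varepsilon,\varepsilon)$. Finally, $V_F$ is unchanged on the dense invariant set $M\setminus(j_0(N)\cup j_1(N))$.
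\end{proof}

\section{Nodal bindings}

\begin{definition}
A Hamiltonian $G$ is \textbf{nodal along} a contact submanifold $Z$ if $G$ and $dG$ vanish at the points of $Z$ and $P(G)\ge c_0\dist(\cdot,Z)^2$ on $M$ for some $c_0>0$. For $Z=\emptyset$ this means that $G$ is positive.
\end{definition}

The model is $G=z_1z_2$ on the standard sphere, with $Z=\{z_1=z_2=0\}$. Its zero set contains $N=\{z_1=0\}$.

\begin{proposition}\label{prop:smooth}
Let $Z\subset N\subset M$ be contact submanifolds, and let $G$ vanish on $N$ and be nodal along $Z$. If $F'$ is a positive Hamiltonian on $N$ whose restriction to $Z$ is positive, then $F'$ extends to a positive Hamiltonian on $M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flex}(a) for the pair $Z\subset N$, the Hamiltonian $F'$ is homotopic to some $F''$ tangent to $Z$. Let $H=h_1+ih_2$ equal $p^*F''$ near $N$ and vanish outside a small neighbourhood. Then $X_{h_1},X_{h_2}$ are tangent to $Z$, and $P(H)>0$ near $N$. Writing $G=g_1+ig_2$, we have
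\[
P(G+\varepsilon H)=P(G)+\varepsilon\,\Xi+\varepsilon^2P(H),
\]
where
\[
\Xi=dg_2(X_{h_1})-dg_1(X_{h_2})-g_2\,dh_1(R)+g_1\,dh_2(R).
\]
Differentiation along a vector field tangent to $Z$ preserves vanishing to second order along $Z$. Hence $|\Xi|\le C\dist(\cdot,Z)^2$. For $0<\varepsilon<c_0/C$ it follows that $P(G+\varepsilon H)>0$ on a fixed open neighbourhood of $Z$. On its compact complement $P(G)>0$, so the same holds there for small $\varepsilon$. Thus $\varepsilon^{-1}G+H$ is a positive extension of $F''$, and Lemma~\ref{lem:flex}(b) gives one of $F'$.
\end{proof}

\begin{remark}\label{rem:push}
If $Z=\emptyset$, then $G+\varepsilon H$ is homotopic to $G$ and equal to $G$ away from $N$. For a binding component $N$ this amounts to the push-off of \cite{DK}, except that we move the binding off $N$ instead of moving $N$ off the binding.
\end{remark}

\section{Estimated transversality}

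In this section we construct $Z$ and $G$.

\subsection{Admissible sections}
Fix a contact form $\alpha$, a compatible complex structure $J$ on $\xi$, and a Hermitian bundle $E$ with a unitary connection $\nabla^E$. We give $\xi$ the metric $d\alpha(\cdot,J\cdot)$. For a positive integer $k$ put
\[
\nabla=\nabla^E-ik\alpha,\qquad D=k^{-1/2}\nabla|_\xi,\qquad \db_X=\tfrac12(\nabla_X+i\nabla_{JX})\quad(X\in\xi).
\]
From now on a section $\sigma$ stands for a sequence indexed by $k$. Inequalities are asserted for all sufficiently large $k$, and constants do not depend on $k$.

\begin{definition}
A section is \textbf{tame} if it is bounded and remains so after applying any finite string of the operators $\nabla_R$ and $k^{-1/2}\nabla_X$, where the $X$ are fixed vector fields. It is \textbf{admissible} if it is tame and $\db_X\sigma$ is tame for every vector field $X$ in $\xi$.
\end{definition}

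These conditions are local and independent of $\nabla^E$. Note that $\nabla_R\sigma$ must be bounded, whereas in \cite{IMP,Moh} it may have size $\sqrt k$. We use the pointwise norms
\[
\|\sigma\|_1=|\sigma|+|D\sigma|,\qquad \|\sigma\|_2=\|\sigma\|_1+\|\nabla_R\sigma\|_1.
\]
For a linear map $\ell$, let $\mu(\ell)$ be the radius of the largest ball about $0$ in the image of the unit ball. We call $\sigma$ \textbf{$\eta$-transverse} at a point if $\max(|\sigma|,\mu(D\sigma))\ge\eta$ there, and \textbf{uniformly transverse} if this holds everywhere for some $\eta>0$. A perturbation $\tau$ changes this maximum by at most $\|\tau\|_1$. For functions, \eqref{eq:P} becomes
\begin{equation}\label{eq:Pk}
k^{-1}P(G)=|G|^2+Q(DG)+k^{-1}\Ima(\bar G\,\nabla_RG).
\end{equation}

\begin{lemma}\label{lem:extend}
Suppose that in a standard neighbourhood of $N$ we have $\alpha=\alpha_\nu+O(|z|^2)$, that $E$ is pulled back from $N$ there, and that $J=J_N\oplus i$ along $N$. Let $\chi$ be a cut-off function in this neighbourhood, equal to $1$ near $N$, and put $\zeta=\sqrt k\,z$ and $e_k=e^{-|\zeta|^2/4}$. If $\sigma$ is an admissible section of $E|_N$, then $\chi e_k\sigma$ is admissible on $M$. If $\sigma$ is an admissible section of the complex dual $\nu^*$, then the function $\chi e_k\sigma(\zeta)$ is admissible on $M$.
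\end{lemma}

\begin{proof}
Trivialise the bundles locally. Then $\alpha=\alpha_N+\frac12\omega(z,dz)+\kappa$ with $\kappa=O(|z|^2)$. Write $X=X_N+X_\nu$ and $\langle\zeta,v\rangle=\sum\bar\zeta_jv_j$. For a polynomial $m(\zeta,\bar\zeta)$ and a function $u$ on $N$,
\begin{equation}\label{eq:ext}
\nabla_X(me_ku)=e_k\Big[m\nabla_{X_N}u+\sqrt k\big(dm(X_\nu)-\tfrac12\langle\zeta,X_\nu\rangle m\big)u-ik\,\kappa(X)\,mu\Big].
\end{equation}
Let $\mathcal S$ consist of the finite sums of products $a\,m\,e_k\,u$, with $a$ a fixed smooth function and $u$ tame on $N$. Its elements are locally bounded. If a smooth function $a$ vanishes to order $j$ along $N$, then multiplication by $k^{j/2}a$ preserves $\mathcal S$. In particular the last term in \eqref{eq:ext} lies in $\mathcal S$, and $k^{-1/2}\nabla_X$ preserves $\mathcal S$. Along $N$ the field $R$ equals the Reeb field of $\alpha_N$, so $\nabla_R$ preserves $\mathcal S$ as well. Hence the elements of $\mathcal S$ are tame.

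Now let $m=1$ or $m=\zeta_j$, let $u$ be admissible, and let $X\in\xi$. Up to terms vanishing along $N$, the component $X_N$ is a vector $X'\in\xi_N$, and $JX=J_NX'+iX_\nu$. The middle term of \eqref{eq:ext} is complex linear in $X_\nu$. Therefore $\db_X(me_ku)$ equals $me_k\db_{X'}u$ modulo $\mathcal S$, and so lies in $\mathcal S$. Derivatives of $\chi$ also contribute elements of $\mathcal S$.
\end{proof}

\subsection{Perturbation in a box}
We use the following quantitative Sard theorem, see \cite[Theorem~12]{Do2} and \cite[Proposition~1 and Remark~1]{Au}. The case $n=0$ follows by adding a dummy variable.

\begin{theorem}[Donaldson]\label{thm:sard}
There is an integer $q=q(n,c)>0$ with the following property. Let $0<\delta<1/4$ and $\eta=\delta(\log\delta^{-1})^{-q}$. Let $f_t$, for $t$ in a compact interval, be a continuous family of maps from the ball of radius $11/10$ in $\C^n$ to $\C^c$ with $|f_t|\le1$ and $|\db f_t|_{C^1}\le\eta$. Then there is a continuous path $u(t)\in\C^c$ with $|u(t)|\le\delta$ and $\max(|f_t-u(t)|,\mu(df_t))\ge\eta$ on the unit ball.
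\end{theorem}

A \textbf{box} of height $T$ is a chart $\Gamma=U\times(-2T,2T)$, with $U\subset\R^{2n}$ open and convex, in which $\alpha=dt+\frac12\omega(x,dx)$. Projection identifies $\xi$ with $\R^{2n}$, giving complex structures $J_{x,t}$ and metrics $g_{x,t}$ on $\R^{2n}$. The box has \textbf{bound} $b$ if $b^{-1}\le g_{x,t}\le b$ and $|\partial_tg_{x,t}|\le b$. A \textbf{core} is a set $K\times[-T,T]$ with $K\subset U$ compact. By Darboux's theorem, every point is interior to a core of an arbitrarily small box with some bound.

\begin{lemma}\label{lem:box}
Given $n,c,T,b,C,\delta$, there are $\eta,C'>0$ with the following property. Let $\dim M=2n+1$, let $\Gamma$ be a box of height $T$ and bound $b$, and let $\sigma$ be an admissible section of a bundle of rank $c$ with $\|\sigma\|_2\le C$ on $\Gamma$. For every core there is an admissible section $\tau$, supported in a compact subset of $\Gamma$, such that $\|\tau\|_1\le\delta$, $\|\tau\|_2\le C'$, and $\sigma+\tau$ is $\eta$-transverse on the core.
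\end{lemma}

Only the threshold for $k$ may depend on the remaining data. This will matter below.

\begin{proof}
We follow Donaldson's scheme \cite{Do1}, with coefficients depending on $t$ as in \cite{IMP}. Call a constant \emph{controlled} if it depends only on $n,c,T,b,C,\delta$. Assume $\delta\le1$. Trivialise $E$ unitarily over $\Gamma$ so that $\nabla^E_R=\partial_t$. The other components of the connection contribute only $O(k^{-1/2})$ to $D$.

\emph{Step 1: peak sections.} Choose a lattice $\lambda k^{-1/2}\Z^{2n}$, with $\lambda$ controlled, such that the balls $B_a$ of radius $(bk)^{-1/2}$ about its points $a$ cover $\R^{2n}$. Keep only those $a$ for which $B_a$ meets $K$. Fix $\chi$ with compact support in $U$, equal to $1$ near $K$. With $y=\sqrt k(x-a)$ put
\[
\varphi_a=\chi(x)\exp\big(ikt+\tfrac{ik}2\omega(a,x)-\tfrac14g_{a,t}(y,y)\big).
\]
Where $\chi=1$ we have, for $v\in\R^{2n}$,
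\[
\nabla_v\varphi_a=-\tfrac{\sqrt k}2\big(g_{a,t}(y,v)+i\omega(y,v)\big)\varphi_a,\qquad
\nabla_R\varphi_a=-\tfrac14(\partial_tg_{a,t})(y,y)\,\varphi_a.
\]
The first expression is $J_{a,t}$-linear in $v$. Moreover $J_{x,t}-J_{a,t}=O(k^{-1/2}|y|)$, and the lift of $v$ to $\xi$ is $v-\frac12\omega(x,v)R$. So every derivative in the definition of admissibility is bounded by a polynomial in $|y|$ times $e^{-|y|^2/4b}$.

Let $u_a(t)\in\C^c$ be paths supported in $|t|\le7T/4$, each of whose derivatives is bounded uniformly in $a$ and $k$. It follows that $\sum u_a\varphi_a$ is admissible. If $|u_a|\le\delta'$ and $|u_a'|\le L$ for positive constants $\delta',L$, then
\begin{equation}\label{eq:decay}
\|u_a\varphi_a\|_1\le C_1\delta'e^{-|y|^2/C_1},\qquad\|u_a\varphi_a\|_2\le C_1(\delta'+L)e^{-|y|^2/C_1},
\end{equation}
with $C_1$ controlled, since all other contributions carry a factor $k^{-1/2}$.

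\emph{Step 2: one ball.} Let $\sigma'$ be admissible with $|\sigma'|\le C+1$ and $\|\sigma'\|_2\le C''$ on $\Gamma$, and let $\delta'<1/4$. Put $\psi_t(y)=(\sigma'/\varphi_a)(a+k^{-1/2}y,t)$. On the ball $g_{a,t}(y,y)\le4$ we have $|\psi_t|\le3(C+1)$. By admissibility, the $J_{a,t}$-antilinear part of $d\psi_t$ is $O(k^{-1/2})$ in $C^1$ there. Define
\[
\Phi(t,u)=\min_{|y|\le b^{-1/2}}\max\big(|\psi_t-u|,\mu(d\psi_t)\big).
\]
Apply Theorem~\ref{thm:sard} to $\psi_t/3(C+1)$ in a continuous family of unitary frames. We get a continuous path $u(t)$, $|t|\le T$, with $|u|\le\delta'$ and
\[
\Phi(t,u(t))\ge\eta':=C_2^{-1}\delta'(\log1/\delta')^{-q},
\]
where $C_2$ is controlled.

We must bound the speed of this path. The function $\Phi$ is $1$-Lipschitz in $u$. Since
\[
\partial_t\psi_t=\nabla_R\sigma'/\varphi_a+\tfrac14(\partial_tg_{a,t})(y,y)\,\psi_t,
\]
it is $L_0$-Lipschitz in $t$, with $L_0$ depending only on $n$, $b$ and $C''$. Divide $[-T,T]$ into $\lceil20TL_0/\eta'\rceil$ equal intervals. On each of them the values of $u$ form a connected set, so the two end values are joined by a chain of such values with steps at most $\eta'/10$. In a chain with the fewest points, non-consecutive points are more than $\eta'/10$ apart. The number of points is therefore bounded in terms of $c$ and $\delta'/\eta'$. Run through these chains piecewise linearly, which keeps $\Phi\ge4\eta'/5$. Then go linearly to $0$ on $T\le|t|\le3T/2$, and mollify.

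The result is a path $u_a$ as in Step~1 with $|u_a|\le\delta'$ and $\Phi(t,u_a(t))\ge\eta'/2$ for $|t|\le T$. Each of its derivatives is bounded in terms of $\delta'$, $C''$ and controlled constants. On $B_a\times[-T,T]$ we have $|\varphi_a|\ge e^{-1/4}$, and $\|\varphi_a\|_1$ has a controlled bound. Hence $\sigma'-u_a\varphi_a=(\psi_t-u_a)\varphi_a$ is $C_3^{-1}\delta'(\log1/\delta')^{-q}$-transverse there. The constant $C_3$ is controlled; in particular it does not depend on $C''$.

\emph{Step 3: all balls.} Colour the lattice points by their residues modulo an integer $l$, and number the colours $j=1,\dots,l^{2n}$. At stage $j$ apply Step~2, with $\delta'=\delta_j$, to the section obtained so far and to all $a$ of colour $j$. Then subtract $\sum u_a\varphi_a$. By \eqref{eq:decay} there is a controlled $C_4\ge\max(C_3,1)$, independent of $l$, with two properties. The change at stage $j$ is at most $C_4\delta_j$ in $\|\cdot\|_1$. On $B_a\times[-T,T]$, the other points of the colour of $a$ contribute at most $C_4\delta_je^{-l^2/C_4}$. Put
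\[
\delta_1=\frac{\delta}{8C_4},\qquad\eta_j=C_4^{-1}\delta_j(\log1/\delta_j)^{-q},\qquad\delta_{j+1}=\frac{\eta_j}{8C_4}.
\]
The total change is at most $\delta$, and the stages after the $j$-th contribute at most $\eta_j/4$. The recursion gives $\log1/\delta_j=O(j^2)$. So for a sufficiently large controlled $l$ we have $C_4\delta_je^{-l^2/C_4}\le\eta_j/4$ for all $j\le l^{2n}$. The final section is then $\eta_j/2$-transverse on $B_a\times[-T,T]$ for every $a$ of colour $j$. By \eqref{eq:decay} and induction on $j$, the bound $C''$ at every stage is controlled. This gives $C'$.
\end{proof}

The lemma can be applied to finitely many cores in succession. If each $\delta$ is less than a quarter of all earlier values of $\delta$ and $\eta$, then at most half of the transversality already achieved is lost. Covering $M\setminus O$ by cores of boxes disjoint from $O'$, we obtain the following.

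\begin{corollary}\label{cor:global}
Let $\sigma$ be admissible and $\eta$-transverse on an open set $O$, possibly empty. Let $O'\subset O$ be compact and $\delta>0$. There is an admissible, uniformly transverse section $\sigma'$ with $\|\sigma'-\sigma\|_1\le\delta$ and $\sigma'=\sigma$ on $O'$.\qed
\end{corollary}

\subsection{Nested zero sets}

\begin{proposition}\label{prop:Z}
Let $F'$ be a positive Hamiltonian on a contact manifold $N$, and let $E\to N$ be a Hermitian bundle. There are a contact form, a compatible complex structure and an admissible, uniformly transverse section $\sigma$ of $E$ with the following property. For large $k$ the set $Z=\sigma^{-1}(0)$ is a contact submanifold, and $F'$ is homotopic to a positive Hamiltonian whose restriction to $Z$ is positive.
\end{proposition}

\begin{proof}
The Reeb field of $Z$ will differ from that of $N$ by $O(k^{-1/2})$. This is harmless except at distance about $k^{-1/2}$ from the binding $B'=F'^{-1}(0)$. There we compensate by making the Reeb flow rotate quickly about $B'$.

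\emph{Step 1: a family of adapted forms.} The differential $dF'$ trivialises the normal bundle of $B'$. Choose a corresponding standard neighbourhood $B'\times D^2$ with the form $\alpha_0=\alpha_B+\frac12\omega(w,dw)$, and extend $\alpha_0$ over $N$. The normal derivatives of $F'$ and $w$ are homotopic through orientation-preserving trivialisations. So near $B'$ there is a path from $F'$ to $w$ of Hamiltonians which vanish on $B'$ and have $P>0$ along $B'$. By Lemma~\ref{lem:cutoff} we may assume that $F'=w$ near $B'$.

Put $s=|F'|^2/2$ and $\theta=\arg F'$. For large $\Lambda$ take $h=\sqrt{1+2\Lambda s}$, and modify it near $s=0$, keeping $h'>0$, so that $h=1+\Lambda s$ there. Near $B'$ the right-hand side of \eqref{eq:adapted} is just $h'$. So $\alpha_\Lambda=\alpha_0/h$ is adapted, and near $B'$
\begin{equation}\label{eq:model}
\alpha_\Lambda=\frac{\alpha_0}{1+\Lambda s},\qquad R=R_B+\Lambda\partial_\theta.
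\end{equation}
Near $B'$ we identify $\xi$ with $\xi_B\oplus\C$ by projection along $R_B$. Independently of $\Lambda$, choose $J$ equal to $J_B\oplus i$ there, and let $E$ and its connection be pulled back from $B'$ there.

\emph{Step 2: the section.} Corollary~\ref{cor:global} gives an admissible section $\sigma_B$ on $B'$ which is $\eta_0$-transverse for some $\eta_0>0$. Put
\[
\sigma^0=\chi(|w|)\,e^{-k|w|^2/4}\sigma_B,
\]
where $\chi$ is supported in the region where \eqref{eq:model} holds and $\Lambda s\le1$. By Lemma~\ref{lem:extend} this is admissible for $\alpha_\Lambda$. It is rotation invariant, so $\nabla_R\sigma^0=\chi e^{-k|w|^2/4}\nabla_{R_B}\sigma_B$. The operator $D$ does not depend on $\Lambda$, the metric changes by a factor of at most $2$, and $d\chi$ contributes $o(1)$. Hence $\|\sigma^0\|_2\le C$ with $C$ independent of $\Lambda$. Moreover
\begin{equation}\label{eq:alongB}
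\max\big(|\sigma^0|,\mu(D\sigma^0|_{\xi_B})\big)\ge\tfrac34\eta_0\quad\text{for }|w|\le k^{-1/2}.
\end{equation}

Cover $B'$ by the interiors of cores of finitely many boxes of $B'$, each relatively compact in a larger box. If $(x,t)$ are the coordinates of such a box, then
\[
\Big(\frac{x}{\sqrt{1+\Lambda s}},\ \frac{e^{-i\Lambda t}w}{\sqrt{1+\Lambda s}},\ t\Big)
\]
are box coordinates for $\alpha_\Lambda$, by direct substitution. Along $B'$ the metric in these coordinates is the sum of $g_{x,t}$ and the Euclidean metric. By making the new boxes thin enough, we therefore obtain boxes in $N$ whose number, heights and bounds do not depend on $\Lambda$. Suitable cores cover an open neighbourhood $O$ of $B'$, which does depend on $\Lambda$.

Apply Lemma~\ref{lem:box} to these cores in succession. We get an admissible $\sigma^1$ with $\|\sigma^1-\sigma^0\|_1\le\eta_0/4$ which is $\eta$-transverse on $O$ and satisfies $|\nabla_R\sigma^1|\le C'$. The constants $\eta$ and $C'$ are \emph{independent of $\Lambda$}. Now fix a large $\Lambda>6C'/\eta$, and use the form $\alpha_\Lambda$. Choose a compact neighbourhood $O'\subset O$ of $B'$ on which \eqref{eq:model} holds and $\Lambda s\le1$. By Corollary~\ref{cor:global} there is an admissible, uniformly transverse $\sigma$ equal to $\sigma^1$ on $O'$.

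\emph{Step 3: the zero set.} Along $Z$ the number $\mu(D\sigma)$ is bounded below, and the antilinear part of $D\sigma$ is $O(k^{-1/2})$. So $Z$ is a submanifold transverse to $\xi$, and $\xi_Z=\ker D\sigma$ is $O(k^{-1/2})$-close to a complex subspace. Hence $Z$ is contact. Its Reeb field is $R_Z=R+v$, where $v$ is the vector in the symplectic complement of $\xi_Z$ in $\xi$ with $\sqrt k\,D_v\sigma=-\nabla_R\sigma$. This complement is $O(k^{-1/2})$-close to the orthogonal one, so
\[
|v|\le2k^{-1/2}|\nabla_R\sigma|/\mu(D\sigma).
\]
Outside $O'$ it follows that $d\theta(R_Z)>0$ for large $k$. On $O'$ we have $|dw(v)|\le\sqrt2\,|v|\le3C'\eta^{-1}k^{-1/2}$, and so
\[
d\theta(R_Z)\ge\Lambda-\frac{3C'}{\eta\sqrt k\,|w|}>0\quad\text{for }|w|\ge\tfrac12k^{-1/2}.
\]
At points of $Z$ with $|w|\le k^{-1/2}$, inequality \eqref{eq:alongB} gives $\mu(D\sigma|_{\xi_B})\ge\eta_0/2$. As $D\sigma$ is bounded, $\xi_Z$ contains a vector of bounded length on which $dw=1$. Since $dw|_\xi$ is complex linear and $\xi_Z$ is close to a complex subspace, we get $Q(dw|_{\xi_Z})\ge c_1>0$ at these points.

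Let $\rho(r)$ be non-decreasing, equal to $r$ for $r\le\frac12k^{-1/2}$ and constant for $r\ge k^{-1/2}$. With respect to $\alpha_\Lambda$ put $F''=\rho(|w|)e^{i\theta}$, where $\rho$ is extended over $N$ by that constant. By \eqref{eq:rho}, $F''$ is positive on $N$. Now apply \eqref{eq:rho} on $Z$. For $|w|\le\frac12k^{-1/2}$ the first term is $O(1/k)$ and the second is at least $c_1$. Elsewhere the first term is positive and the second is non-negative. So $F''|_Z$ is positive.

Finally, $F''=e^uF'$ for a smooth real function $u$. By \eqref{eq:beta}, the function $e^{-2tu}P(e^{tu}F')$ is affine in $t$. It is positive for $t=0,1$, so $F''$ is homotopic to $F'$.
\end{proof}

\subsection{Nodal Hamiltonians}
A general hypersurface of high degree containing a smooth subvariety is singular along the zeros of a section of the twisted conormal bundle, cf.\ \cite{KA}. The next statement is a contact analogue.

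\begin{proposition}\label{prop:G}
Let $N\subset M$ be a contact submanifold. Let $\sigma$ be an admissible, uniformly transverse section of $\nu^*$, for some contact form and complex structure on $N$. For large $k$ there is a Hamiltonian $G$ on $M$ which vanishes on $N$ and is nodal along $Z=\sigma^{-1}(0)$.
\end{proposition}

\begin{proof}
Choose $\alpha$ equal to $\alpha_\nu$ near $N$, and $J$ as in Lemma~\ref{lem:extend}. Then $G^0=\chi e_k\sigma(\zeta)$ is admissible. It vanishes on $N$, and along $N$ its differential is $\sqrt k\,\sigma$ composed with the projection to $\nu$. In particular $G^0$ and $dG^0$ vanish on $Z$.

Let $|\zeta|\le1$, let $X\in\xi$ be a unit vector, and let $X'$ be the $\xi_N$-component of $X_N$. By \eqref{eq:ext},
\[
D_XG^0=e_k\Big[(D_{X'}\sigma)(\zeta)+\sigma\big(X_\nu-\tfrac12\langle\zeta,X_\nu\rangle\zeta\big)\Big]+O(k^{-1/2}|\zeta|).
\]
The map $X\mapsto(X',X_\nu)$ is $O(k^{-1/2})$-close to an isometry. As a form in $X_\nu$, the second summand has norm at least $|\sigma|/2$. If $\sigma$ is $\eta$-transverse and $|\sigma|<\eta$, then the first summand, as a form in $X'$, has norm at least $\eta|\zeta|$. In either case $|DG^0|\ge c_1(|\sigma|+|\zeta|)$ for some $c_1>0$.

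The quantities $G^0$, $\nabla_RG^0$ and $\db G^0$ are tame and vanish along $N$, so they are $O(|\zeta|)$. Thus \eqref{eq:Pk} gives
\begin{equation}\label{eq:nodal}
k^{-1}P(G^0)\ge c_2(|\sigma|+|\zeta|)^2\quad\text{for }|\zeta|\le1,
\end{equation}
with $c_2>0$. For fixed $k$, the right-hand side dominates a positive multiple of $\dist(\cdot,Z)^2$, because $\sigma$ vanishes transversely.

By Corollary~\ref{cor:global} there is an admissible, uniformly transverse function $G^1$ with $\|G^1-G^0\|_1\le\delta$. By \eqref{eq:Pk} it is positive for large $k$. Fix a function $\beta$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put
\[
G=G^0+\beta(|\zeta|)(G^1-G^0),
\]
which means $G=G^1$ outside $\{|\zeta|\le1\}$. On the shell $\frac12\le|\zeta|\le1$ we have $\|G-G^0\|_1\le C\delta$ with $C$ independent of $\delta$, and the last term in \eqref{eq:Pk} tends to $0$. As $\|G^0\|_1$ is bounded, \eqref{eq:nodal} shows that $P(G)>0$ on the shell if $\delta$ is small and $k$ is large. So $G$ is nodal along $Z$.
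\end{proof}

\section{The main result}

We can now assemble the results of the previous sections.

\begin{theorem}\label{thm:main}
Let $N$ be a closed contact submanifold of a closed contact manifold $(M,\xi)$. Every positive Hamiltonian on $N$ extends to a positive Hamiltonian on $M$ which is tangent to $N$.

In particular, for every open book $(B',\pi')$ supporting $\xi_N$ there is an open book $(B,\pi)$ supporting $\xi$ in which $N$ is a contact nested open book, with $B\cap N=B'$ and $\pi|_{N\setminus B'}=\pi'$. If $N$ lies in the binding of a given supporting open book, then $(B,\pi)$ can be chosen isotopic to that open book and equal to it outside any given neighbourhood of $N$.
\end{theorem}

\begin{proof}
Let $F'$ be positive on $N$. Apply Proposition~\ref{prop:Z} with $E=\nu^*$, then Proposition~\ref{prop:G}, and fix a large $k$. We obtain a Hamiltonian $G$ which vanishes on $N$ and is nodal along $Z$, and a positive $F''$, homotopic to $F'$, whose restriction to $Z$ is positive. By Proposition~\ref{prop:smooth}, $F''$ has a positive extension. By Lemma~\ref{lem:flex}(b) so does $F'$, and by Lemma~\ref{lem:flex}(a) the extension can be made tangent to $N$. The statement on open books follows from Lemma~\ref{lem:dict}.

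For the last statement, take $Z=\emptyset$ and let $G$ be a positive Hamiltonian defining the given open book. Then use Remark~\ref{rem:push} and Lemma~\ref{lem:flex}(a).
\end{proof}

\begin{theorem}\label{thm:sum}
Let $j_0,j_1\colon N\to M$ be disjoint contact embeddings of codimension two between closed contact manifolds, and let $\Psi$ be any orientation-reversing isomorphism of their normal bundles. Choose any supporting open book of $N$, with page $\Sigma'$. Then $M$ has a supporting open book $(\Sigma,\phi)$ which contains both copies of the chosen one as contact nested open books, and the contact fibre connected sum $\#_\Psi M$ is supported by an open book with the following data.
\begin{itemize}
\item The page is the fibre connected sum of $\Sigma$ along $j_0(\Sigma')$ and $j_1(\Sigma')$.
\item The binding is the contact fibre connected sum of $\partial\Sigma$ along $j_0(\partial\Sigma')$ and $j_1(\partial\Sigma')$.
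\item The monodromy is the map induced by $\phi$.
\end{itemize}
If $j_0(N)$ and $j_1(N)$ are binding components of a given supporting open book, then $(\Sigma,\phi)$ can be chosen isotopic to it and equal to it away from these components.
\end{theorem}

\begin{proof}
Let $F'$ be a positive Hamiltonian defining the open book of $N$. Put it on both $j_0(N)$ and $j_1(N)$, and extend it by Theorem~\ref{thm:main}. By Lemma~\ref{lem:flex}(a) we may assume that the extension equals $p^*F'$ near both copies. Now apply Lemma~\ref{lem:sum}.
\end{proof}

The last sentence of the theorem is the situation treated in \cite{DK}.

\section{Examples and limitations}\label{sec:limits}

\subsection{Sums which are not binding sums}
A binding component of a supporting open book has trivial normal bundle and is a boundary component of a Liouville domain. In dimension three it is therefore tight. On the other hand, every contact structure on $S^3$ embeds in the standard $S^5$ \cite{EF}. The sum of two copies of $S^5$ along an overtwisted $3$-sphere is thus not a binding sum for any choice of supporting open books, but Theorem~\ref{thm:sum} applies to it. The same goes for all sums along submanifolds with non-trivial normal bundle.

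\subsection{Bindings without open books}
We return to the smooth setting. The binding sum along two components diffeomorphic to $Y$ replaces their neighbourhoods $Y\times D^2$ by a neck $Y\times A$, where $A$ is an annulus. If $Y$ has an open book, the construction of \cite{DK} extends the original open book over the neck.

\begin{theorem}\label{thm:sign}
Let $M$ be a closed oriented manifold of dimension $4m+2$ with an open book. Suppose that two binding components are orientation-preservingly diffeomorphic to a manifold $Y$ with $\sign(Y)\ne0$. Then no open book of the binding sum agrees with the original one on and near the complement of the interior of the neck.
\end{theorem}

\begin{proof}
Suppose that there is one, with fibration $\pi$. Let $B_*$ be the part of its binding inside the neck, and let $W$ be the neck with an open tubular neighbourhood of $B_*$ removed. Then $\pi\colon W\to S^1$ is a fibre bundle with compact fibre, and
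\[
\partial W=(Y\sqcup Y\sqcup B_*)\times S^1,
\]
where $\pi$ is the second projection. The two copies of $Y\times S^1$ have the same orientation. The angular coordinate $\vartheta$ of $A$ equals $\pi$ on the first copy and $-\pi$ on the second, and it has degree zero on the circles in $B_*\times S^1$.

Let $L_{a,b}$ be the flat unitary line bundle on $W$ whose holonomy is given by the class $a[\pi]+b[\vartheta]\in H^1(W;\R/\Z)$. For fixed $b$, the Wang sequence shows that $H^*(W;L_{a,b})=0$ for all but finitely many $a$ modulo $1$. Choose $a\in(0,\frac12)$ such that this holds for both $b=0$ and $b=\frac12$. Then both twisted signatures of $W$ vanish.

By the Atiyah--Patodi--Singer theorem \cite[Theorem~2.2]{APS}, the twisted signature is the integral of the Hirzebruch $L$-form minus the twisted eta invariant of $\partial W$. The integral is zero since $\dim W\equiv2\pmod4$. So the eta invariant vanishes for both bundles. By the product formula \cite{Ne}, the eta invariant of $Y'\times S^1$, with $\dim Y'=4m$ and a flat unitary line bundle of holonomy $u\in(0,1)$ along $S^1$, is $\sign(Y')(1-2u)$ up to a universal sign. The holonomies on the three parts of $\partial W$ are $a+b$, $a-b$ and $a$. For $b=0$ and $b=\frac12$ we get
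\begin{align*}
2\sign(Y)(1-2a)+\sign(B_*)(1-2a)&=0,\\
2\sign(Y)(-2a)+\sign(B_*)(1-2a)&=0.
\end{align*}
Subtracting gives $\sign(Y)=0$, a contradiction.
\end{proof}

An example is given by two copies of $\C P^2\times S^2$, each with page $\C P^2\times[0,1]$. The sum is again $\C P^2\times S^2$, so it does have other open books. A closed simply connected manifold of dimension greater than six has an open book if and only if its signature vanishes \cite{Wi}. For such $Y$, the hypothesis of \cite{DK} is therefore necessary as well as sufficient for the open book to extend over the neck.

\subsection{The ambient open book}
In Theorem~\ref{thm:main} one cannot prescribe the open books of both $N$ and $M$, even up to isotopy: a non-trivial knot in $S^3$ is not a closed braid with one strand. In dimension three one can prescribe the open book of $M$ instead of that of $N$, after a transverse isotopy of $N$ \cite{Be,Pa}. We have not been able to decide whether this remains true in higher dimensions. It does hold on the level of homology. By Proposition~\ref{prop:Z} and Lemmas~\ref{lem:flex} and~\ref{lem:dict}, every class in $H^2(M;\Z)$ is dual to a contact submanifold which is nested in an open book isotopic to any given supporting one.

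We also leave open whether the ambient pages can be made Weinstein when the pages of $N$ are.

\begin{thebibliography}{BLRS}

\bibitem[Al]{Al} J.~W.~Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem[APS]{APS} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 405--432.

\bibitem[Au]{Au} D.~Auroux, \emph{A remark about Donaldson's construction of symplectic submanifolds}, J. Symplectic Geom. \textbf{1} (2002), 647--658.

\bibitem[BEV]{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012), 1--80.

\bibitem[BLRS]{BLRS} S.~Banerjee, S.~Lawande, S.~Rana and K.~Saha, \emph{A note on codimension $2$ spun embedding}, arXiv:2511.03812.

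\bibitem[Be]{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[Bo]{Bo} F.~Bourgeois, \emph{Odd dimensional tori are contact manifolds}, Int. Math. Res. Not. (2002), 1571--1574.

\bibitem[BHH]{BHH} J.~Breen, K.~Honda and Y.~Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem[Do1]{Do1} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem[Do2]{Do2} S.~K.~Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem[DK]{DK} S.~Durst and M.~Klukas, \emph{Nested open books and the binding sum}, arXiv:1610.07356.

\bibitem[EF]{EF} J.~Etnyre and R.~Furukawa, \emph{Braided embeddings of contact $3$-manifolds in the standard contact $5$-sphere}, J. Topol. \textbf{10} (2017), 412--446.

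\bibitem[EL]{EL} J.~Etnyre and Y.~Lekili, \emph{Embedding all contact $3$-manifolds in a fixed contact $5$-manifold}, arXiv:1712.09642.

\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gir]{Gir} F.~Gironella, \emph{On some examples and constructions of contact manifolds}, Math. Ann. \textbf{376} (2020), 957--1008.

\bibitem[Gi]{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing 2002, Vol.~II, 405--414.

\bibitem[HH]{HH} K.~Honda and Y.~Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem[IMP]{IMP} A.~Ibort, D.~Mart\'inez Torres and F.~Presas, \emph{On the construction of contact submanifolds with prescribed topology}, J. Differential Geom. \textbf{56} (2000), 235--283.

\bibitem[KA]{KA} S.~Kleiman and A.~Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

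\bibitem[Kl]{Kl} M.~Klukas, \emph{Open book decompositions of fibre sums in contact topology}, arXiv:1207.3958.

\bibitem[MT]{MT} D.~Mart\'inez Torres, \emph{Contact embeddings in standard contact spheres via approximately holomorphic geometry}, J. Math. Sci. Univ. Tokyo \textbf{18} (2011), 139--154.

\bibitem[Moh]{Moh} J.-P.~Mohsen, \emph{Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces}, arXiv:1307.0837.

\bibitem[Mo1]{Mo1} A.~Mori, \emph{Global models of contact forms}, J. Math. Sci. Univ. Tokyo \textbf{11} (2004), 447--454.

\bibitem[Mo2]{Mo2} A.~Mori, \emph{A note on Mitsumatsu's construction of a leafwise symplectic foliation}, preprint, 2012.

\bibitem[Ne]{Ne} W.~D.~Neumann, \emph{Signature related invariants of manifolds I}, Topology \textbf{18} (1979), 147--172.

\bibitem[Pa]{Pa} E.~Pavelescu, \emph{Braids and open book decompositions}, Ph.D. thesis, University of Pennsylvania, 2008.

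\bibitem[Qu]{Qu} F.~Quinn, \emph{Open book decompositions, and the bordism of automorphisms}, Topology \textbf{18} (1979), 55--73.

\bibitem[Wi]{Wi} H.~E.~Winkelnkemper, \emph{Manifolds as open books}, Bull. Amer. Math. Soc. \textbf{79} (1973), 45--51.

\end{thebibliography}

\end{document}
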